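# Sound without tails in Friedman universes. Radiation vs. other fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the comoving density contrast obeys Huygens' principle in a Friedman universe with arbitrary curvature and an arbitrary barotropic fluid. For each curvature, the universes with this property and a relativistic big bang form a two-parameter family, on which the Lifshitz system has exact travelling wave solutions. We classify the flat, causal, ever-expanding members completely. Besides radiation they comprise exactly one fluid with $\Lambda=0$ and a one-parameter family with $\Lambda>0$.

## 1 Introduction

A localized disturbance of the primordial fluid spreads as a shell of sound. In general the expansion scatters part of this sound back, and a tail remains inside the shell. The flat universe filled with radiation is an exception. Sachs and Wolfe [1] reduced its scalar perturbations to the ordinary wave equation. Golda and Woszczyna [2] removed the gauge modes from its Lifshitz system [3], recovered the gauge-invariant theory [4], and showed that waves of every length travel with velocity $1/\sqrt3$. In position space the gravitational potential is uniform behind the front [5], so no comoving density contrast is left there.

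The order reduction has since been extended to every curvature and every barotropic fluid [6, 7], but the simple propagation has not. Sound in radiation is dispersed by curvature [8, 9] and by a cosmological constant [10]. For gravitational waves, Huygens' principle singles out radiation with $\Lambda=0$ [11]. One might expect the same for sound, and we know of no earlier classification. Two other ideas bear on the question. Different backgrounds may share one perturbation equation [12, 13], and Darboux transformations produce wave equations without tails [14, 15]. Transparent model atmospheres have recently been built by such transformations [16]. In a barotropic universe, however, the expansion and the sound velocity cannot be prescribed separately, since one function $p(\rho)$ fixes both.

In this paper we solve the resulting nonlinear inverse problem. We show that the absence of tails forces a relativistic big bang to be radiation dominated, and we parametrize all the universes concerned. We then follow the flat ones through their entire history. Radiation turns out not to be unique. The exact acoustics of [2] holds, on all scales and at all times, for a family of causal fluids which become non-relativistic at low density. We find all of them.

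## 2 Order reduction

The background metric is $a^2(-d\eta^2+\gamma)$, where $\gamma$ is the metric of the simply connected space of constant curvature $K$, with Laplacian $\Delta$. We put $8\pi G$ and the velocity of light equal to one, and include $\Lambda$ in $\rho$ and $p$. The function $p(\rho)$ is smooth, with $c^2=dp/d\rho>0$ and $h=\rho+p>0$. A prime denotes $\partial_\eta$, and $\mathcal H=a'/a=aH>0$. The background equations give
$$
g:=\tfrac12a^2h=\mathcal H^2-\mathcal H'+K,\qquad g'=-(1+3c^2)\mathcal Hg. \tag{1}
$$

We proceed in three steps: 1) we remove the gauge modes, 2) we bring the remaining equation to normal form, and 3) we recover the fluid from that form. The first two steps are known [4, 6, 17].

In synchronous coordinates the correction to $\gamma_{ij}$ is $-2\psi\gamma_{ij}+2\nabla_i\nabla_jE$. The Lifshitz functions are $\lambda=-2\Delta E$ and $\mu=2\Delta E-6\psi$. With $D=\partial_\eta+(2+3c^2)\mathcal H$, the Lifshitz system [3] reads
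$$
E''+2\mathcal HE'+\psi=0,\qquad D\mu'+2(1+3c^2)(\Delta+3K)\psi=0. \tag{2}
$$
In terms of the Bardeen potential $\Phi=\psi+\mathcal HE'$, the first equation becomes
$$
(aE')'=-a\Phi,\qquad \psi=\Phi-\mathcal HE'. \tag{3}
$$
Thus $\Phi$ determines the metric up to the gauge modes $E\propto1$ and $E\propto\int d\eta/a$. Put $F=a\Phi$. From (1) and (3),
$$
\mu'=-6F'/a-6gE'+2(\Delta+3K)E',
$$
$$
D(gE')=-g\Phi,\qquad DE'=3c^2\Phi-(1+3c^2)\psi .
$$
The second equation of (2) therefore reduces to
$$
g\,(F'/g)'-gF=c^2(\Delta+3K)F. \tag{4}
$$
The comoving density contrast is $\delta=2(\Delta+3K)\Phi/(a^2\rho)$ [4].

By (1), $F=H$ is a homogeneous solution of (4). Introduce
$$
\tau=\int c\,d\eta,\qquad u=\sqrt{c/h}\;\Phi,\qquad \theta=\sqrt{c/h}\;H/a .
$$
Then (4) takes the normal form
$$
u_{\tau\tau}=(\Delta-K+V)u,\qquad V(\tau)=K+\theta_{\tau\tau}/\theta. \tag{5}
$$

For the third step let $Z=1/H$, $b=1/a$ and $\nu=b^3/h$. The definition of $\theta$ says that $c=\theta^2Z^2b/\nu$. In cosmic time we have $\dot b=-Hb$, $\dot H=Kb^2-h/2$ and $\dot h=-3(1+c^2)Hh$. These equations become
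$$
Z_\tau=\frac{b/2-K\nu}{\theta^2},\qquad (b^2)_\tau=-\frac{2\nu}{\theta^2Z^3},\qquad \nu_\tau=3\theta^2Z. \tag{6}
$$
Conversely, take any $\theta(\tau)>0$ and any positive solution of (6), and define
$$
c=\theta^2Z^2b/\nu,\qquad \rho=3(Z^{-2}+Kb^2),\qquad p=b^3/\nu-\rho. \tag{7}
$$
Use $a\,d\tau/c$ as the element of cosmic time. Reversing the calculation gives $\dot\rho=-3Hh<0$ and $\dot p=c^2\dot\rho$. Hence (7) is a barotropic equation of state in parametric form, and its Friedman universe has the prescribed $\theta$.

## 3 Huygens' principle

Let $\Phi$ and $\Phi'$ have compact support at a time $\tau_0$, and put $t=\tau-\tau_0>0$. For $K>0$ we take $t<\pi/\sqrt K$. We call the universe *Huygensian* if, for all such data, $\delta(\tau,\mathbf x)=0$ whenever the sphere of radius $t$ about $\mathbf x$ misses the support.

We use the functions
$$
S(r)=\frac{\sin\sqrt Kr}{\sqrt K},\qquad C=S_r,\qquad T=(S^2)_r=2SC,
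$$
with the usual meaning for $K\le0$. They satisfy $T_r=2-4KS^2$ and $T_{rr}=-4KT$.

Suppose the universe is Huygensian. A radial solution of (5) has the form $u=f/S(r)$, with $f$ odd in $r$, and
$$
f_{\tau\tau}-f_{rr}=Vf,\qquad (\Delta+3K)u=(f_{rr}+4Kf)/S .
$$
For the data $f=0$, $f_\tau=f_1$, Riemann's formula gives
$$
f(\tau,r)=\tfrac12\int_{|r-\tilde r|<t}G(\tau,\tau_0,r-\tilde r)\,f_1(\tilde r)\,d\tilde r .
$$
The function $G$ is smooth on $|r|\le t$ and even in $r$. It obeys the same equation as $f$, and equals $1$ at $|r|=t$.

The contrast at the origin must vanish for every odd $f_1$ supported inside $(-t,t)$. Hence the odd function $G_{rrr}+4KG_r$ vanishes, so
$$
G=1+B(\tau,\tau_0)\,[S^2(r)-S^2(t)].
$$
Inserting this in the equation for $G$, we get
$$
B_{\tau\tau}=(V-4K)B,\qquad V=-2\,[B\,T(t)]_\tau .
$$
The second relation gives $B=-q/T(t)$, where $q=\frac12\int_{\tau_0}^\tau V\,d\tau$. The first then says that $q_\tau-q^2-2qT_t/T$ is independent of $\tau$. Its limit at $\tau_0$ is $-V(\tau_0)/2$. Therefore, for small $t$,
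$$
\tfrac12[V(\tau)+V(\tau_0)]=q^2+2q\,T_t/T. \tag{8}
$$

We expand (8) about the midpoint of $[\tau_0,\tau]$, writing $V_j$ for the $j$-th derivative there:
$$
q=\frac{Vt}{2}+\frac{V_2t^3}{48}+\frac{V_4t^5}{3840}+\dots,\qquad
\frac{T_t}{T}=\frac1t-\frac{4Kt}{3}-\frac{16K^2t^3}{45}+\dots
$$
The orders $t^2$ and $t^4$ yield
$$
V_2=3V^2-16KV,\qquad V_4=10VV_2-\tfrac{80}{3}KV_2-\tfrac{512}{3}K^2V .
$$
Differentiating the first equation twice and comparing with the second, we find $V_1^2=2V^3-16KV^2$.

If $V$ vanishes somewhere, so does $V_1$, and then $V\equiv0$. Otherwise $w=-V_1/(2V)$ satisfies $w^2=V/2-4K$ and $w_\tau=-V/2$. We have obtained the alternative
$$
V\equiv0,\qquad\text{or}\qquad V=-2w_\tau\quad\text{with}\quad w_\tau+w^2+4K=0. \tag{9}
$$

This condition is also sufficient. The equation $\chi_{\tau\tau}=(\Delta-K)\chi$ obeys Huygens' principle in three-dimensional spaces of constant curvature [18], which settles the case $V\equiv0$. In the other case put $\chi=u_\tau+wu$. Equations (5) and (9) give
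$$
(\Delta+3K)u=\chi_\tau-w\chi,\qquad \chi_{\tau\tau}=(\Delta-K)\chi .
$$
The data of $\chi$ are supported within those of $u$, and the claim follows.

Thus *a universe is Huygensian if and only if (9) holds.* For $K=0$ the potentials are $0$ and $2/(\tau-\text{const})^2$, the first two of the Lagnese–Stellmacher series, and the criterion is a variant of Lagnese's theorem [14, 15]. It remains to find the fluids that realize it.

## 4 Solutions

We say that a universe has a *relativistic big bang* if $a\to0$ in the past and $c$ lies between two positive constants $c_1,c_2$ for small $a$. No limit of $c$ is assumed. Put
$$
N=\ln a,\qquad \epsilon=\frac{h}{2H^2},\qquad \Omega=\frac{K}{\mathcal H^2}.
$$

As $a\to0$, the density grows at least as $a^{-3}$, so $\Omega\to0$. The limit points of $p/\rho$ lie in $[c_1^2,c_2^2]$. Hence $\epsilon$ stays in a compact subset of $(3/2,\infty)$, and $d\ln\mathcal H/dN=1-\epsilon+\Omega$ lies between two negative constants. We may therefore put $\tau=0$ at the big bang, and $\tau\mathcal H$ stays between two positive constants.

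Moreover $\theta^2=c/(2\epsilon a^2)\to\infty$, so $V$ is unbounded near $\tau=0$. Every solution of the Riccati equation (9) is the logarithmic derivative of a solution of $\phi_{\tau\tau}=-4K\phi$. In a Huygensian universe this $\phi$ must vanish at $\tau=0$. Consequently
$$
w=\frac{T_\tau}{T},\qquad V=\frac{2}{S^2C^2},\qquad \theta=\frac{C^2}{S}+\beta\,\frac{S^2}{C}, \tag{10}
$$
where the argument is now $\tau$ and $\beta$ is a constant. The two terms of $\theta$ are independent solutions of $\theta_{\tau\tau}=(V-K)\theta$. We have normalized the singular one by a choice of the unit of length.

At fixed $\tau$, the quantities $\epsilon$, $y=c^2$ and $z=c/(\tau\mathcal H)$ can replace $Z,b,\nu$. Indeed $b^2=2\epsilon\theta^2/c$, $Z=z\tau/(cb)$ and $\nu=Z^2b^3/(2\epsilon)$. With $\vartheta=1+\tau\theta_\tau/\theta$, the system (6) is equivalent to
$$
\begin{aligned}
d\ln\epsilon/dN&=2\epsilon-3y-3-2\Omega,\\
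d\ln y/dN&=2(2\epsilon-3y-2z-1+2z\vartheta-2\Omega),\\
d\ln z/dN&=3\epsilon-3y-3z-2+2z\vartheta-3\Omega,
\end{aligned} \tag{11}
$$
together with $d\ln\tau/dN=z$.

Put $\xi_1=K\tau^2$ and $\xi_2=\beta\tau^3$. Then $\Omega=\xi_1z^2/y$, and $\vartheta=-\frac53\xi_1+3\xi_2+\dots$ is analytic in $\xi_1,\xi_2$. Adjoining these two variables makes (11) an autonomous analytic system in five dimensions. By the bounds above, the past limit set of our solution is a compact invariant subset of $\{\xi_1=\xi_2=0;\ \epsilon,y,z>0\}$.

There (11) is a Lotka–Volterra system. Write $W=\epsilon-\frac32(1+y)$ and $R=z-1$. The three right-hand sides are $2W$, $4(W-R)$ and $2W+(\epsilon-2)-3R$. Consider a function of Volterra's type, with weights of mixed sign:
$$
L=(\epsilon-2\ln\epsilon)-\tfrac34\left(y-\tfrac13\ln y\right)-2(z-\ln z).
$$
Using $3y-1=2(\epsilon-2-W)$, we obtain
$$
dL/dN=2W^2-6WR+6R^2, \tag{12}
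$$
which is positive unless $W=R=0$.

The only invariant set on which $W=R=0$ is the equilibrium $(\epsilon,y,z)=(2,\frac13,1)$, that is, radiation. An orbit in a compact invariant set must therefore tend to this point in both directions. Then $L$ is constant along it, and the orbit is the equilibrium itself. Hence our solution tends to the equilibrium as $a\to0$.

In the logarithmic variables, the linearization at the equilibrium has the matrix
$$
J=\begin{pmatrix}4&-1&0\\8&-2&-4\\6&-1&-3\end{pmatrix},\qquad \det(\sigma-J)=\sigma^3+\sigma^2-10\sigma-8 .
$$
The cubic has two negative roots. The third root, which we denote by $\sigma$, lies between $3$ and $3.1$. The full system thus has a three-dimensional analytic unstable manifold, with exponents $2$, $3$ and $\sigma$ in the time $\ln\tau$. Our solution lies on it.

None of these positive exponents is a sum of two or more of them, repetitions allowed. By Poincaré's theorem [19], the flow on the manifold is then linear in suitable analytic coordinates. For the same reason, $\xi_1$ and $\xi_2$ are multiples of two of these coordinates. The third evolves as $\xi_3=\alpha\tau^\sigma$, with a free constant $\alpha$.

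So $\epsilon,y,z$ are convergent power series in $\xi_1,\xi_2,\xi_3$, with universal coefficients. In $(\ln\epsilon,\ln y,\ln z)$ the coefficients of $\xi_1$ and $\xi_2$ are
$$
(2-J)^{-1}\left(-6,-\tfrac{56}{3},-\tfrac{37}{3}\right)=\left(\tfrac{13}{4},\tfrac12,\tfrac43\right),\qquad
(3-J)^{-1}(0,12,6)=(24,24,21). \tag{13}
$$
The eigenvector for $\sigma$ has a nonzero $y$-component, so we can normalize $\alpha$ by
$$
3c^2=1+\tfrac12K\tau^2+24\beta\tau^3+\alpha\tau^\sigma+O(\tau^4). \tag{14}
$$
Conversely, any real $\alpha,\beta$ give a solution of (6) near $\tau=0$, which we continue by (6). By (7) and (9) it is a Huygensian universe.

We conclude that *for every $K$, the Huygensian universes with a relativistic big bang are, up to the unit of length, exactly those given by (10) and (14). In all of them $c^2\to\frac13$ at the big bang.* Rescaling the comoving coordinates identifies
$$
(K,\beta,\alpha)\sim(\ell^2K,\ell^3\beta,\ell^\sigma\alpha),\qquad \ell>0. \tag{15}
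$$
By (14), a constant sound velocity requires $K=\beta=\alpha=0$. Thus flat radiation with $\Lambda=0$ is the only Huygensian universe with a linear equation of state and a relativistic big bang.

In all these universes the perturbations are explicit. If $\chi$ solves $\chi_{\tau\tau}=(\Delta-K)\chi$, then $u=\chi_\tau-w\chi$ solves (5). For a harmonic $Y$ with $\Delta Y=-(\omega^2-K)Y$ this gives
$$
\Phi=\sqrt{\frac hc}\left(1+\frac{w(\tau)}{i\omega}\right)e^{-i\omega\tau}\,Y \tag{16}
$$
and its complex conjugate. The Lifshitz functions follow from (3) by quadratures. For $K=0$ we have $w=1/\tau$. The mode $u$ is then exactly the solution found for radiation in [2], with the sound horizon $\tau$ in place of $\eta/\sqrt3$.

## 5 Flat universes

Let $K=0$, so that $\theta=(1+\beta\tau^3)/\tau$. We use the variable
$$
s=\int_0^\tau\frac{d\tau}{\theta^2}=\frac{\tau^3}{3(1+\beta\tau^3)} .
$$
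It runs up to $s_{\max}=\infty$ for $\beta\le0$, and up to $s_{\max}=1/(3\beta)$ for $\beta>0$. The system (6) becomes
$$
Z_s=\frac b2,\qquad (b^2)_s=-\frac{2\nu}{Z^3},\qquad \nu_s=3\theta^4Z,\qquad \theta^4=(3s)^{-4/3}(1-3\beta s)^{-8/3}. \tag{17}
$$
Here $Z$ and $\nu$ increase, while $b$ decreases. The universe expands without bound exactly when $b\to0$.

If a solution ends before $s_{\max}$, then $Z$ and $\nu$ have finite limits, so $b\to0$. We call this *type D*. Such a universe tends to de Sitter space, with $\rho\to\Lambda>0$ and $p\to-\Lambda$. By (7), $c$ is asymptotically proportional to $b$, and $\rho-\Lambda$ to $b^3$. Hence
$$
p+\Lambda\sim\text{const}\,(\rho-\Lambda)^{5/3}, \tag{18}
$$
as for a monatomic gas.

With $b$ as the independent variable, (6) is regular at $b=0$. For instance, $d\tau/db=-\theta^2Z^3b/\nu$. Near the big bang, the series of Section 4 depend continuously on the parameters. It follows that type D is an open condition on $(K,\beta,\alpha)$, and that $\sup c$ is continuous on this open set.

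For $\beta>0$ every solution is of type D. Otherwise $Z$ would stay bounded, while $\nu$ would grow as $(s_{\max}-s)^{-5/3}$, and $b^2$ would become negative. For $\beta\le0$ there are two further possibilities as $s\to\infty$. Either $b\to0$ (*type T*), or $b$ has a positive limit (*type B*). Type B is open within the half-plane $\beta\le0$, as shown in the Appendix.

To decide which type occurs, put $P=b/Z$ and $Q=Z/\nu$. Then $c=\theta^2Z^2PQ$, and
$$
(\ln Z)_s=\frac P2,\qquad (\ln P)_s=-\frac P2-\frac{1}{QP^2Z^4},\qquad (\ln Q)_s=\frac P2-3\theta^4Q. \tag{19}
$$
Each right-hand side is nondecreasing in the other two variables. By Kamke's comparison theorem [20], strict componentwise order between two solutions persists as $s$ grows.

Linearizing (19) at radiation shows that the $\tau^\sigma$ mode of $(\ln Z,\ln P,\ln Q)$ is proportional to $\left(1,\frac{\sigma}{2},\frac{\sigma}{\sigma+1}\right)$. This direction increases $c$, so by (14) it corresponds to increasing $\alpha$. Now take $\alpha_1>\alpha_2$ with the same $\beta$. The first solution has larger $Z,P,Q$ near the big bang, and therefore always. It also has larger $b$ and $c$ at equal $s$, and it lasts at least as long. Furthermore
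$$
(b_1^2-b_2^2)_s=\frac{2}{Q_2Z_2^2}-\frac{2}{Q_1Z_1^2}>0 .
$$
Thus *if $\alpha_2$ is of type T or B, every larger $\alpha$ is of type B.*

For $\beta=0$, the value $\alpha=0$ is radiation, which is of type T. Hence all $\alpha>0$ are of type B and all $\alpha<0$ are of type D.

By openness, $\alpha=1$ and $\alpha=-1$ keep their types for small negative $\beta$. By (15), types B and D then both occur for every $\beta<0$. Two disjoint nonempty open sets cannot cover the $\alpha$-axis, so type T occurs too. By the ordering it occurs exactly once, with D below it and B above. By (15), its position is $\alpha=\alpha_-|\beta|^{\sigma/3}$ for a constant $\alpha_-$.

Consider this threshold solution. Since $\theta^4\sim\text{const}\,s^{-4}$ and $Z=O(s)$, the function $\nu$ has a finite limit $\nu_\infty$. Also $Z\to\infty$, because otherwise $(b^2)_s$ would stay below a negative constant. Hence $\Lambda=0$. From (17), $d(b^3)/dZ=-6\nu/Z^3$, so $b^3\sim3\nu_\infty/Z^2$. Inserting this in $Z_s=b/2$, we find asymptotically
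$$
Z\propto s^{3/5},\qquad b\propto s^{-2/5},\qquad c\propto b^3\propto\rho,\qquad p\propto\rho^3. \tag{20}
$$

It remains to impose causality, $c\le1$. In the Appendix we prove that the threshold solution with $\beta<0$ has $c^2<\frac13$ at all times. By the ordering, the same holds for the type D solutions below it. It also holds for $\beta=0$, $\alpha<0$, which lies below radiation.

For $\beta>0$, formula (14) shows that $c^2>\frac13$ at early times. At fixed $\beta>0$, the quantity $\sup c$ is continuous and nondecreasing in $\alpha$. By (15), the limits $\alpha\to\pm\infty$ are equivalent to $\alpha=\pm1$ with $\beta\to0^+$. For $\alpha\to-\infty$, therefore, $\sup c\to1/\sqrt3$.

The solution $\alpha=1$, $\beta=0$ is of type B. It has $Z\sim\text{const}\,s$ and $\nu=O(s^{2/3})$, so its sound velocity grows at least as $s^{2/3}$. By continuous dependence on bounded intervals of $s$, we get $\sup c\to\infty$ as $\alpha\to+\infty$. Hence causality holds exactly for $\alpha\le\alpha_+\beta^{\sigma/3}$, with a finite constant $\alpha_+$.

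This completes the classification. *Up to scale, the flat Huygensian universes which start from a relativistic big bang, expand without bound and have $c\le1$ are precisely the following.*

1. *Radiation with $\Lambda=0$, given by $\alpha=\beta=0$.*
2. *One further universe with $\Lambda=0$, given by $\beta<0$, $\alpha=\alpha_-|\beta|^{\sigma/3}$. Its fluid has $0<c^2<\frac13$, with $p\sim\rho/3$ at high density and $p\sim\text{const}\,\rho^3$ at low density.*
3. *A one-parameter family with $\Lambda>0$, passing from $p\sim\rho/3$ to the law (18). It consists of the classes (15) with*
$$
\beta<0,\ \ \alpha<\alpha_-|\beta|^{\sigma/3};\qquad \beta=0,\ \ \alpha<0;\qquad \beta>0,\ \ \alpha\le\alpha_+\beta^{\sigma/3}.
$$
*Its members have $c^2<\frac13$ throughout if and only if $\beta\le0$.*

Different classes have different equations of state, even after a rescaling of the density. Indeed, $p(\rho)$ determines the flat background, and (14) then determines $(\beta,\alpha)$ up to (15).

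The argument also yields curved examples. The point $(K,\beta,\alpha)=(0,0,-1)$ is of type D with $\sup c=1/\sqrt3$. All nearby points are therefore of type D and causal. By (15), *for both $K=1$ and $K=-1$ there is a nonempty open set of $(\beta,\alpha)$ giving causal, ever-expanding Huygensian universes with $\Lambda>0$.*

## 6 Summary and conclusions

The acoustic property found in [2] is not confined to one equation of state. It is equivalent to condition (9) on the potential of the reduced Lifshitz system. At a relativistic big bang this condition forces $c^2\to\frac13$ and leaves exactly two free constants for each curvature. Curvature and $\Lambda$ produce tails in pure radiation, but a suitable softening of the fluid cancels these tails exactly.

In the flat case the list is complete. Radiation is the only ever-expanding Huygensian universe whose sound velocity is bounded at the big bang and stays away from zero at all times. If the fluid may become non-relativistic, there is exactly one more with $\Lambda=0$, and a one-parameter family with $\Lambda>0$. Here sound differs from gravitational waves, for which no such alternatives exist [11].

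The new equations of state are defined by convergent series and by the system (6). We have no closed form for them or for the constants $\alpha_\pm$, and we do not suggest that known matter obeys them. For $K\ne0$ we have found all the solutions with a relativistic big bang, but we have not determined the full range of parameters in which they are causal and expand forever.

## Appendix: Two estimates for the flat universe

**Type B is open for $\beta\le0$.** Here $\theta^4\le(3s)^{-4/3}$. A solution of type B has $b\to b_\infty>0$, $Z/s\to b_\infty/2$ and $\nu=O(s^{2/3})$. So there is a constant $M$ such that, for all large $s_0$, its values at $s_0$ satisfy
$$
M^{-1}<b_0<M,\qquad M^{-1}<Z_0/s_0<M,\qquad \nu_0<Ms_0^{2/3}. \tag{21}
$$
Take any solution with $\beta\le0$ that obeys (21). As long as $b\ge b_0/2$, equations (17) give
$$
\frac{s}{4M}\le Z\le Ms,\qquad \nu\le M_1s^{2/3},\qquad b_0^2-b^2\le M_2s_0^{-4/3},
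$$
where $M_1$ and $M_2$ depend only on $M$. Fix $s_0$ so large that $M_2s_0^{-4/3}<1/(2M^2)$. Then $b$ never falls to $b_0/2$, and the solution is of type B. The inequalities (21) at this $s_0$ persist under small changes of $\alpha$ and $\beta$, which proves the claim.

**The threshold solution with $\beta<0$ has $c^2<\frac13$.** Here a dot denotes $d/d\ln s$. Put
$$
m_1=\dot Z/Z,\qquad m_2=-\dot b/b,\qquad m_3=\dot\nu/\nu .
$$
These functions are positive, with $\epsilon=m_1/m_2$ and $3c^2=m_3/m_2$. From (17),
$$
\begin{aligned}
\dot m_1&=m_1j, & j&=1-m_1-m_2,\\
\dot m_2&=m_2\kappa, & \kappa&=1+m_3-3m_1+2m_2,\\
\dot m_3&=m_3(1-\Gamma+m_1-m_3),\qquad & \Gamma&=\frac43+\frac{8|\beta|s}{1+3|\beta|s}>\frac43 .
\end{aligned} \tag{22}
$$
Since $m_2=(1+\beta\tau^3)/(3z)$, formula (13) gives, up to $o(\tau^3)$,
$$
m_1=\tfrac23(1+4\beta\tau^3),\qquad m_2=\tfrac13(1-20\beta\tau^3),\qquad m_3=\tfrac13(1+4\beta\tau^3).
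$$
Thus $m_1<\frac23$, $m_2>\frac13$ and $m_3<\frac13$ at early times.

Comparison with logistic equations in (22) shows that $m_1<1$ and $m_3<\frac23$ always. It also shows that $m_1<\frac23$ and $m_3<\frac13$ for as long as $m_2\ge\frac13$. It therefore suffices to prove that $m_2$ never reaches $\frac13$.

Suppose that it does. At the first such time, $\kappa\le0$ and $j>0$. While $\kappa\le0$, the function $m_2$ cannot increase, and $j$ stays positive because
$$
\frac{dj}{d\ln s}=-m_1j-m_2\kappa\ge-m_1j .
$$
At any moment with $\kappa=0$, $m_2\le\frac13$ and $j>0$, equations (22) give
$$
\dot\kappa=m_3(4m_2-\Gamma)+(m_3-1-2m_2)\,j<0 .
$$
So $\kappa$ can never become positive, and $m_2\le\frac13$ for all later times. Then $b\ge\text{const}\,s^{-1/3}$, which contradicts $b\propto s^{-2/5}$ in (20). Hence $m_3<\frac13<m_2$ throughout, and $c^2<\frac13$.

## References

1. R. K. Sachs and A. M. Wolfe, *Astrophys. J.* **147**, 73 (1967).
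2. Z. A. Golda and A. Woszczyna, *Acoustics of early universe. II. Lifshitz vs. gauge-invariant theories*, arXiv:gr-qc/0002051.
3. E. M. Lifshitz and I. M. Khalatnikov, *Adv. Phys.* **12**, 185 (1963).
4. J. M. Bardeen, *Phys. Rev.* D **22**, 1882 (1980).
5. S. Bashinsky and E. Bertschinger, *Dynamics of cosmological perturbations in position space*, arXiv:astro-ph/0202215.
6. Z. A. Golda and A. Woszczyna, *Phys. Lett.* A **310**, 357 (2003).
7. Z. A. Golda, A. Woszczyna and K. Zawada, *Canonical gauge-invariant variables for scalar perturbations in synchronous coordinates*, arXiv:gr-qc/0511040.
8. Z. A. Golda and A. Woszczyna, *Acoustics of early universe. I. Flat versus open universe models*, arXiv:gr-qc/0002050.
9. W. Czaja, Z. A. Golda and A. Woszczyna, *The acoustic wave equation in the expanding universe. Sachs–Wolfe theorem*, arXiv:0902.0239.
10. Z. A. Golda and A. Woszczyna, *Anomalous dispersion of density waves in the early universe with positive cosmological constant*, arXiv:gr-qc/0112073.
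11. W. Kulczycki and E. Malec, arXiv:1603.01763.
12. D. Wands, *Duality invariance of cosmological perturbation spectra*, arXiv:gr-qc/9809062.
13. C. F. Schmidt and S. Floerchinger, *Inverse scattering & isospectrality in (analog) cosmology*, arXiv:2611.13871.
14. J. E. Lagnese and K. L. Stellmacher, *J. Math. Mech.* **17**, 461 (1967).
15. J. E. Lagnese, *J. Math. Mech.* **18**, 1195 (1969).
16. O. V. Kaptsov, arXiv:2610.07073.
17. V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, *Phys. Rep.* **215**, 203 (1992).
18. P. D. Lax and R. S. Phillips, *Comm. Pure Appl. Math.* **31**, 415 (1978).
19. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations* (Springer, 1983), Ch. 5.
20. H. L. Smith, *Monotone Dynamical Systems* (AMS, 1995), Ch. 3.
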